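# Online Stochastic Bin Packing with Real Sizes and Drifting Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online bin packing, $T$ items with sizes in $(0,1]$ arrive one at a time and must be placed irrevocably into unit bins. For *i.i.d.* sizes, algorithms that learn the distribution have regret $\widetilde O(\sqrt T)$. For changing distributions, the primal-dual method of Gupta and Radovanović gives $O(\sqrt{BT})$ for integer sizes with bin capacity $B$, but only $O(T^{2/3})$ for continuous sizes. They asked for an algorithm that has $\widetilde O(\sqrt T)$ regret for continuous sizes and also tolerates non-stationary input. We give such an algorithm, and we determine the minimax regret of the non-stationary problem up to logarithmic factors.

Suppose the law of each item, given the past, is at most $\sigma$ times some fixed probability measure. Our algorithm knows neither this measure, nor $\sigma$, nor $T$. It uses $O(\sqrt{\sigma T}\log^2T)$ more bins than the sum of the optimal bin rates of the individual laws, and no online algorithm can guarantee $o(\sqrt{\sigma T})$. In particular, if the distributions drift by $V\ge1$ in total variation, the optimal regret is $\widetilde\Theta(\sqrt{VT})$. The method also competes with any offline packing that keeps at most $k$ bins open. When tuned to $k$, its regret is $\widetilde O(\sqrt{k\sigma T})$, which is again optimal.

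## 1 Introduction

Bin packing asks for a partition of a list of sizes into the fewest groups of total size at most one. In the online problem, each item must be assigned before the next is seen. Typical applications have two features that are hard to handle together: sizes come from a continuum, and their mix changes over time.

1. *Cutting to order.* Customers specify arbitrary lengths, and the popular lengths change with the customer base.
2. *Booking a working day.* Job durations are real numbers whose distribution depends on the season.
3. *Loading freight.* Shipment weights are correlated in time, because consecutive shipments often share a sender.

**Adversarial bin packing:** Without assumptions on the input, every online algorithm can be forced to use 1.54 times the optimal number of bins (Balogh et al. 2021). Sublinear regret therefore needs a stochastic model or a weaker benchmark.

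**Online stochastic bin packing:** For *i.i.d.* sizes from any distribution, Rhee and Talagrand (1993) obtain regret $O(\sqrt T\log^{3/4}T)$. They use a packing of past items as a plan for future items, so the guarantee depends on the future resembling the past.

**Non-stationary bin packing:** Gupta and Radovanović (2020) replace the plan by prices that react to the stock of partly filled bins. Their algorithm remains good when the distribution changes. It needs a separate stock at every bin level, however, so continuous sizes must be rounded coarsely and the regret rises to $T^{2/3}$. They identify the removal of this loss as an important open problem. They also ask whether one can compete with oracles that see the future.

This leads to two questions. *Can one algorithm have square-root regret for arbitrary real sizes while the distribution changes in an unknown way? How much change can any online algorithm tolerate?* We answer both in terms of one quantity, the mass $\sigma$ of a measure that dominates all the item distributions. The optimal regret is $\sqrt{\sigma T}$ up to logarithmic factors, however often the distribution changes.

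## 2 Model Notation and Definitions

Bins have capacity 1. Items $Y_1,Y_2,\ldots\in(0,1]$ arrive in order, and $N_T$ is the number of bins an online algorithm has opened by time $T$. The algorithm is not told $T$.

Let $\mathcal F_t$ describe the first $t$ items and the algorithm's coin tosses up to time $t$. We write $F_t$ for the law of $Y_t$ given $\mathcal F_{t-1}$. Thus an adversary may choose $F_t$ after seeing the entire past. The algorithm observes only $Y_t$.

**Metric:** For a distribution $F$, let $b(F)=\lim_n \mathbf E[\mathsf{OPT}_n]/n$, where $\mathsf{OPT}_n$ is the optimal number of bins for $n$ independent samples from $F$. By subadditivity the limit exists and $\mathbf E[\mathsf{OPT}_n]\ge n\,b(F)$. We extend $b$ to finite measures by $b(cF)=c\,b(F)$. The *regret* is
$$\mathbf E[N_T]-\sum_{t=1}^T\mathbf E[b(F_t)].$$
For *i.i.d.* input this is at least the regret against the hindsight optimum. If every $F_t$ is perfectly packable, meaning that $b(F_t)$ equals its mean, it is the expected wasted space. Section 5 treats stronger benchmarks.

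**Definition 1 (Smooth input).** The input is *$\sigma$-smooth* if there is a probability measure $\mu$ on $(0,1]$ such that, almost surely, $F_t(A)\le\sigma\mu(A)$ for every $t$ and every Borel set $A$.

The measure $\mu$ is arbitrary and may be atomic or singular. The definition covers the following inputs.

1. Any *i.i.d.* sequence has $\sigma=1$.
2. If the $F_t$ are taken from a list of $m$ distributions, in any order, then $\sigma\le m$. In particular, any sequence of multiples of $1/B$ has $\sigma\le B$.
3. If each $F_t$ consists of atoms on multiples of $1/B$ and a density bounded by $D$, then $\sigma\le B+D$.
4. If the items are independent and $\sum_t\|F_{t+1}-F_t\|_{TV}\le V$, then $\sigma\le1+V$. This follows from $F_t\le F_1+\sum_s(F_{s+1}-F_s)^+$.

All constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

## 3 Prior Work and Our Contributions

**Learning-based online packing:** After Rhee and Talagrand (1993), Liu and Li (2021) obtained $O(\sqrt T)$ regret for *i.i.d.* and randomly permuted input with known $T$. Ayyadevara et al. (2022) obtained competitive ratio $1+\epsilon$ for *i.i.d.* input. For unknown $T$, Shor (1986) proved an $\Omega(\sqrt{T\log T})$ lower bound for uniform sizes. These algorithms reserve slots for future items, and we borrow that device. On *i.i.d.* input the bounds of Rhee and Talagrand and of Liu and Li are sharper than ours by logarithmic factors. Our contribution concerns input that is not identically distributed.

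**Distribution-oblivious online packing:** The Sum-of-Squares rule (Csirik et al. 2006) has square-root waste on perfectly packable integer distributions. The closest work to ours is Gupta and Radovanović (2020). Their algorithm has regret $O(\sqrt{BT})$ for integer sizes, also when the distributions differ, and it competes with local averages of the distributions. For integer atoms plus a bounded density they prove $O(T^{2/3})$. We follow their drift-plus-penalty approach (see Neely 2010).

**Multiscale potentials:** Control of stock at many spatial scales appears in Shor (1991) for uniform sizes and in Kanoria (2021) for dynamic matching. Our potential is the nested logit function of McFadden (1978). Similar functions serve as regularizers for online problems on trees (Coester and Lee 2019). Our hierarchy is a variant of the skip list (Pugh 1990), and bins are selected by knapsack pricing (Gilmore and Gomory 1961).

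**Non-stationary online learning:** Definition 1 is the smoothed adversary of Rakhlin et al. (2011) and Haghtalab et al. (2021). Block et al. (2024) and Blanchard (2025) study prediction when $\mu$ is unknown, and Lemma 2 below is in the spirit of their estimates. Variation budgets go back to Besbes et al. (2015). Our lower bounds adapt the binary search that Boyar et al. (2016) use for advice complexity. Chrobak et al. (2011) compare online packing with bounded-space offline packing.

### 3.1 Main Ideas and Results

Rounding sizes to a grid of $m$ points costs about $T/m$. Keeping a stock of $\tau$ at each grid point costs $m\tau$, and the resulting price fluctuations cost $T/\tau$. The best balance is $T^{2/3}$.

We improve this in two ways. First, prices increase with size and have bounded total variation, so few sizes need a large stock. We keep large stocks at a few sizes and small stocks at many, and we derive all prices from one nested potential. Second, we add stock only where the price is steep and items are arriving. An item triggers a refinement at its own size with probability proportional to the price increment across its neighborhood. An entropy argument then bounds the amount of refinement, although the algorithm knows nothing about $\mu$.

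Our results are as follows.

1. **A parameter-free algorithm.** Algorithm 1 has regret $O(\sqrt{\sigma T}\log^2T)$ on every $\sigma$-smooth input (Theorem 1). For bounded densities this improves $T^{2/3}$ to $\widetilde O(\sqrt T)$. For integer sizes it replaces $B$ by $\sigma\le B$, at the cost of logarithmic factors.
2. **A matching lower bound.** Regret $\Omega(\sqrt{\sigma T})$ is unavoidable, even for independent items (Theorem 2). With no restriction on the distributions, regret is linear.
3. **Local averaging.** The same algorithm competes with averages of the distributions over short windows. This also covers mixing sequences (Theorem 3).
4. **Clairvoyant oracles.** The algorithm competes with offline packings that keep at most $k$ bins open. When tuned to $k$, it is optimal up to logarithmic factors (Theorems 4 and 5).

## 4 Online Bin Packing with Smooth Arrivals

Section 4.1 builds the potential. Section 4.2 states the algorithm and its guarantees, and Section 4.3 proves the main theorem. The remaining proofs are in Appendix A.

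### 4.1 Preliminaries

#### 4.1.1 Feasible prices

Call a Borel function $\pi:(0,1]\to[0,\infty)$ *feasible* if $\sum_i\pi(y_i)\le1$ whenever $\sum_iy_i\le1$. The total price of any list is then at most its optimal number of bins. Hence, for every finite measure $G$,
$$\int\pi\,dG\le b(G).\tag{1}$$

#### 4.1.2 Slots, cuts and cells

Fix a positive integer $K$. The default is $K=1$, and other values matter only in Section 5. Time is divided into epochs of lengths $H_0,2H_0,4H_0,\ldots$, where $H_0$ is the least power of two that is at least $\max\{16,K\}$. Each epoch starts afresh with new bins. In an epoch of length $H$, put
$$\Lambda=\lceil3\ln H\rceil,\qquad\tau_j=2^{j+3}K,\qquad J=\min\{j\ge0:\tau_j\ge\sqrt{KH}\}.$$
We will use
$$\sum_j\frac1{\tau_j}\le\frac14,\qquad\tau_J\le8\sqrt{KH}\le 8H,\qquad J+1\le\log_2H\le\Lambda-2.$$

All items of size at most $1/H$ go into a single bin. The other sizes form *classes* $(w/2,w]$, for $w=1,\tfrac12,\ldots,2/H$. Every other bin is divided, when opened, into *slots* of total size at most 1. A slot holds at most one item, which must belong to its class.

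Each class has a finite set of *cuts*, which are its permitted slot sizes. A cut $y$ has a *level* $\mathrm{lev}(y)\in\{0,\ldots,J\}$. If $n(y)$ slots of size $y$ are free, its *surplus* is
$$s(y)=w\,n(y)-\Lambda\tau_{\mathrm{lev}(y)}.$$

To *raise* a size $x$ to level $j$, make $x$ a cut of level $j$ and open bins that each contain $1/w$ slots of size $x$. Open $\Lambda\tau_j$ such bins if $x$ is a new cut, and $\Lambda(\tau_j-\tau_{j'})$ if it had level $j'<j$. Thus a new cut has surplus zero, and an old cut keeps its surplus. At the start of an epoch, $w$ is raised to level $J$ in every class.

For $0\le j\le J+1$, the *$j$-cells* of a class are the open intervals into which the cuts of level at least $j$ divide $(w/2,\infty)$. There is a single $(J+1)$-cell. The $0$-cells are called *gaps*, and we identify each cell with the set of gaps it contains.

#### 4.1.3 The potential

For a cut $y$, let $\mathbf 1_y$ be the indicator vector of the gaps below $y$. The vector of *scores* of the gaps of a class is
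$$u=-\sum_y s(y)\,\mathbf 1_y .$$
Adding a free slot of size $y$ subtracts $w\mathbf 1_y$ from $u$. The top gap $(w,\infty)$ always has score zero.

Given any score vector $u$, put $\Phi_g=u(g)$ for a gap $g$. For a $(j+1)$-cell $I$, define recursively
$$\Phi_I=\tau_j\ln\sum_{j\text{-cells }I'\subseteq I}e^{\Phi_{I'}/\tau_j}.$$
The potential $\Phi$ of the class is the value of its $(J+1)$-cell. Define a probability distribution $q$ on the gaps by
$$\frac{q(I')}{q(I)}=e^{(\Phi_{I'}-\Phi_I)/\tau_j}\qquad\text{for each $j$-cell $I'$ in a $(j+1)$-cell $I$}.$$
Let $Q_y(u)$ be the total weight under $q$ of the gaps below $y$. The penalized objective is
$$\mathcal L=(\text{bins opened in the epoch})+2\sum_{\text{classes}}\Phi .$$

We will see that $\nabla\Phi=q$, so the marginal value of a slot of size $y$ is $2wQ_y(u)$. The algorithm uses a slightly smaller *bid*,
$$\beta(y)=2w\,Q_y(u-2\cdot\mathbf 1_y).$$
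A *template* is a multiset of cuts, from any classes, whose sizes sum to at most 1.

Finally, for a size $x$ in the class, let $h_j(x)$ be the $q$-weight of the $j$-cell containing $x$. If $x$ is a cut of level at least $j$, there is no such cell and we put $h_j(x)=0$.

### 4.2 The algorithm

> **Algorithm 1: PD-nest.** At each time $t$ of an epoch:
>
> 1. **Restock.** While some template has total bid greater than 1, open a bin with those slots and update the bids.
> 2. **Observe** $x=Y_t$. If $x\le1/H$, put it in the bin for tiny items and skip Steps 3 and 4. Otherwise let $(w/2,w]$ be its class, and record $h_0(x),\ldots,h_J(x)$.
> 3. **Place** the item in the smallest free slot of its class that can hold it.
> 4. **Refine.** For $j=0,\ldots,J$, toss independent coins with heads probabilities $c_jh_j(x)$, where $c_j=Kw/(\Lambda\tau_j^2)$. If any coin shows heads, raise $x$ to the largest such level $j$.

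The algorithm keeps no estimate of the item distribution. Its state in an epoch consists of the cuts, their levels and the free slots.

**Running time:** A class has at most $H+1$ cuts, so the bids take polynomially many real arithmetic operations, counting exponentials and logarithms. Step 1 is a knapsack problem, and a $(1+1/H)$-approximation suffices (Lawler 1979). If the loop stops when the approximate solution has bid at most 1, the prices defined below are feasible after division by $1+1/H$. This adds at most 2 per epoch to the bounds. The proof of Lemma 1 shows that each purchase lowers the nonnegative quantity $2\sum\Phi$ by more than 1, so there are polynomially many purchases.

**Performance analysis:**

**Theorem 1 (Unknown $T$, $\sigma$ and $\mu$).** *For every $\sigma$-smooth input and every $T\ge2$, PD-nest with $K=1$ satisfies*
$$\mathbf E[N_T]\le\sum_{t=1}^T\mathbf E[b(F_t)]+O\big(\sqrt{\sigma T}\log^2T\big).$$

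**Theorem 2 (Lower bound).** *Let $2\le\sigma\le T$. For every randomized online algorithm, even one that knows $T$ and $\sigma$, there is a $\sigma$-smooth sequence of independent items such that $\sum_t\|F_{t+1}-F_t\|_{TV}\le\sigma/10$ and*
$$\mathbf E[N_T]\ge\sum_{t=1}^Tb(F_t)+\frac{\sqrt{\sigma T}}{2000}.$$

Combining these theorems with the fourth example of Section 2 gives the following.

**Corollary 1 (Variation budget).** *Let $T\ge2$ and $1\le V\le T$. For independent items with $\sum_t\|F_{t+1}-F_t\|_{TV}\le V$, the minimax regret is $\Omega(\sqrt{VT})$ and $O(\sqrt{VT}\log^2T)$. The upper bound needs no knowledge of $V$.*

### 4.3 Proof of Theorem 1

Consider the state after Step 1 at time $t$. For a size $x$, let $x^-$ be the largest cut of its class that is at most $x$. Define
$$\pi_t(x)=\beta(x^-),$$
with $\pi_t(x)=0$ if there is no such cut or if $x\le1/H$. The function $\pi_t$ is $\mathcal F_{t-1}$-measurable, and $\pi_t(x)\le4x$. We measure the upward movement of prices by
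$$m_t=\sup_{x}\frac{(\pi_{t+1}(x)-\pi_t(x))^+}{x}\le4 .$$
We also put
$$r_t=w\sum_{j=0}^J\frac{h_j(Y_t)}{\tau_j},$$
using the values recorded in Step 2, with $r_t=0$ for a tiny item.

The first lemma bounds the cost of one step by $r_t$. It makes no assumption on the input.

**Lemma 1.** *Step 1 terminates, does not increase $\mathcal L$, and increases no bid. It leaves a free slot of size $w$ in every class, and $\pi_t$ is feasible. Given $\mathcal F_{t-1}$ and $Y_t$,*

*(a) the expected increase of $\mathcal L$ in Steps 3 and 4 is at most $\pi_t(Y_t)+54Kr_t+21/\tau_J$;*

*(b) if $t$ is not the last time of its epoch, the expectation of $m_t$ is at most $25r_t+16/\tau_J$.*

The second lemma is the only place where smoothness is used.

**Lemma 2.** *For $\sigma$-smooth input, the sum of $\mathbf E[r_t]$ over an epoch of length $H$ is at most $10\Lambda^2\sqrt{\sigma H/K}$.*

All our upper bounds follow from the next statement.

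**Proposition 1.** *For $\sigma$-smooth input and $T\ge\max\{K,2\}$,*
$$\mathbf E[N_T]\le\sum_{t=1}^T\mathbf E[\pi_t(Y_t)]+O\big(\sqrt{K\sigma T}\log^2T\big),\qquad\sum_{t<T}\mathbf E[m_t]=O\big(\sqrt{\sigma T/K}\,\log^2T\big).$$

*Proof.* At the start of an epoch, each of the $\log_2H$ classes opens $\Lambda\tau_J$ bins and has $\Phi=\tau_J\ln2$. So initially $\mathcal L=O(\Lambda^2\sqrt{KH})$. Each $\Phi$ is at least the score of the top gap, which is zero, so $\mathcal L$ bounds the number of bins opened in the epoch.

By Lemmas 1(a) and 2, the expected number of these bins exceeds the epoch's sum of $\mathbf E[\pi_t(Y_t)]$ by at most
$$O(\Lambda^2\sqrt{KH})+540\Lambda^2\sqrt{K\sigma H}+21H/\tau_J=O(\Lambda^2\sqrt{K\sigma H}).$$
By Lemmas 1(b) and 2, the epoch's sum of $\mathbf E[m_t]$ is at most
$$250\Lambda^2\sqrt{\sigma H/K}+16H/\tau_J+4=O(\Lambda^2\sqrt{\sigma H/K}).$$
Both bounds also hold for an unfinished epoch. Epoch lengths double, and every epoch started by time $T$ has $H\le T+H_0\le9T$. Summing over epochs proves the proposition. ∎

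Since $\pi_t$ is feasible and $\mathcal F_{t-1}$-measurable, (1) gives $\mathbf E[\pi_t(Y_t)\mid\mathcal F_{t-1}]\le b(F_t)$. Theorem 1 is now the first bound of Proposition 1 with $K=1$. ∎

## 5 Analysis against Stronger Benchmarks

The benchmark $\sum_tb(F_t)$ gives no credit for combining items from different distributions.

**Example:** Let the sizes alternate between $0.4$ and $0.6$. Then $\sum_tb(F_t)\approx3T/4$, although $T/2$ bins suffice.

The second bound of Proposition 1 says that prices rise slowly. We can therefore charge an item at an earlier price. For $s\le t$,
$$\pi_t(Y_t)\le\pi_s(Y_t)+Y_t\sum_{i=s}^{t-1}m_i.\tag{2}$$

**Definition 2 (Window system).** An *$L$-window system* is a finite, deterministic family of start times $s_v\ge1$ and weight functions $a_v\ge0$ on $\{1,\ldots,T\}$. Each $a_v$ is supported on $[s_v,s_v+L)$, and $\sum_va_v(t)=1$ for every $t$. The measure of window $v$ is
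$$G_v=\sum_ta_v(t)\,\Pr[Y_t\in\cdot\mid\mathcal F_{s_v-1}].$$

For independent items this includes the fractional partitions of Gupta and Radovanović (2020).

**Theorem 3 (Local averages).** *For $\sigma$-smooth input, $T\ge\max\{K,2\}$, and every $L$-window system,*
$$\mathbf E[N_T]\le\sum_v\mathbf E[b(G_v)]+O\Big(\Big(\sqrt K+\frac L{\sqrt K}\Big)\sqrt{\sigma T}\log^2T\Big).$$

*Proof.* Multiply (2), with $s=s_v$, by $a_v(t)$, and sum over $v$ and $t$. The term $m_i$ appears only for $i<t<i+L$, so its total coefficient is at most $L$. By (1),
$$\mathbf E\Big[\sum_ta_v(t)\pi_{s_v}(Y_t)\ \Big|\ \mathcal F_{s_v-1}\Big]\le b(G_v).$$
Now apply Proposition 1. ∎

With $K=1$, the bound holds for all $L$ and all window systems at once. In the example, windows of length two give $T/2+O(\sqrt T\log^2T)$ bins.

The theorem also covers dependent input. Let the sizes be stationary and $\sigma$-smooth with marginal $F$. Suppose that the law of $Y_t$ given $\mathcal F_{t-L}$ is within $\delta$ of $F$ in expected total variation. Give each item its own window, starting at time $\max\{1,t-L+1\}$. Coupling the samples shows that $|b(G)-b(F)|\le\|G-F\|_{TV}$, so
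$$\mathbf E[N_T]\le T\,b(F)+\delta T+O(L\sqrt{\sigma T}\log^2T).$$

We next compare with oracles that know the future. Say that a bin *straddles* time $i$ if it contains an item of index at most $i$ and an item of index greater than $i$. Let $\mathsf{OPT}^{(k)}$ be the fewest bins in an offline packing of $Y_1,\ldots,Y_T$ in which at most $k$ bins straddle any time. This is at most the cost of any oracle that keeps at most $k$ bins open, however far it looks ahead.

**Theorem 4 (Clairvoyant oracles).** *For $\sigma$-smooth input, $T\ge\max\{K,2\}$, and every $k$,*
$$\mathbf E[N_T]\le\mathbf E[\mathsf{OPT}^{(k)}]+O\Big(\Big(\sqrt K+\frac k{\sqrt K}\Big)\sqrt{\sigma T}\log^2T\Big).$$
*In particular, $K=k$ gives an excess of $O(\sqrt{k\sigma T}\log^2T)$.*

*Proof.* Take a bin of the offline packing whose first item arrives at time $s$, and sum (2) over its items. Their sizes sum to at most 1 and $\pi_s$ is feasible. Their total price is therefore at most $1+\sum m_i$, where $i$ ranges over the times that the bin straddles. Hence, on every sample path,
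$$\sum_t\pi_t(Y_t)\le\mathsf{OPT}^{(k)}+k\sum_{i<T}m_i .$$
Now apply Proposition 1. ∎

**Theorem 5 (Lower bound).** *Let $\sigma,k\ge2$ and $k\sigma\le T/400$. For every randomized online algorithm there is a $\sigma$-smooth input on which $\mathbf E[N_T]\ge\mathbf E[\mathsf{OPT}^{(k)}]+\Omega(\sqrt{k\sigma T})$.*

## 6 Discussion and Open Questions

Real sizes and changing distributions can be handled together at the square-root rate. The cost of change is governed by the mass needed to dominate the distributions, and repeated visits to the same distributions add nothing to it. Several questions remain.

1. **Logarithmic factors.** The upper and lower bounds differ by $\log^2T$. By Shor (1986), some logarithmic factor is necessary when $T$ is unknown.
2. **Rules based on bin levels.** PD-nest remembers slots and cuts, so it is not distribution-oblivious in the strict sense of depending only on the current bin levels. Can such a rule satisfy Theorem 1?
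3. **Easy instances.** Gupta and Radovanović conjecture polylogarithmic regret for their algorithm when the dual solution is unique. We do not address that conjecture, and PD-nest always opens at least $\sqrt T$ bins for stock. Can Theorem 1 be combined with smaller regret on such instances?
4. **Limited precision.** The lower bounds use sizes with very many bits. The best dependence on $\sigma$ may be smaller for independent integer sizes with $B$ polynomial in $T$.

## Appendix A: Proofs

### A.1 Properties of the potential

We work in one class. Write $\partial_\delta$ for the derivative with respect to the scores in direction $\delta$. For a size $x$ in the class, put
$$\kappa(x)=\sum_{j=0}^J\frac{h_{j+1}(x)}{\tau_j}.$$

**Lemma 3.** *The following hold for every score vector $u$.*

*(a) $\nabla\Phi=q$, and adding a constant to all scores does not change $q$.*

*(b) For a set $A$ of gaps, $q(A)$ is nondecreasing in $u(g)$ for $g\in A$ and nonincreasing in $u(g)$ for $g\notin A$.*

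*(c) Suppose the entries of $u'-u$ lie in an interval of length 4. Then for every cut $y$ and all sets $A,E$ of gaps, the derivatives at $u'$ satisfy*
$$|\partial_{\mathbf 1_y}q(A)|\le3\kappa(y),\qquad|\partial_{\mathbf 1_E}q(A)|\le2q(E).$$
*The right sides are evaluated at $u$.*

*(d) If $g'$ and $g$ are the gaps just below and just above a cut of level $j$, then $q(g)\le e^{(u(g)-u(g'))/\tau_j}$.*

*(e) Raising a size to level $j$ increases $\Phi$ by at most $\tau_j\ln2$.*

*Proof.* Let $\bar\delta_j(g)$ be the $q$-weighted average of $\delta$ over the $j$-cell containing $g$. By induction on the level, $\partial_\delta\Phi_I$ is the $q$-weighted average of $\delta$ over $I$. Differentiating the definition of $q$ then gives
$$\partial_\delta\ln q(g)=\sum_{j=0}^J\frac{\bar\delta_j(g)-\bar\delta_{j+1}(g)}{\tau_j}.\tag{3}$$
These two facts prove (a).

For (b), let $\delta$ be the indicator of one gap $g'\ne g$. Then $\bar\delta_0(g)=0$. Since $\tau_j$ increases with $j$, each other $\bar\delta_j(g)\ge0$ has a negative total coefficient in (3). So $q(g)$ is nonincreasing in $u(g')$. If $g'\notin A$, sum over $g\in A$. If $g'\in A$, sum over the complement of $A$.

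For (c), let $q'$ be the weights at $u'$. Integrating (3) from $u$ to $u'$ gives $|\ln(q'(g)/q(g))|\le4\sum_j1/\tau_j\le1$. Hence $q'\le3q$. At $u'$, equation (3) also gives
$$|\partial_\delta q(A)|\le\sum_{j=0}^J\frac1{\tau_j}\sum_gq'(g)\,|\bar\delta_j(g)-\bar\delta_{j+1}(g)|.$$
The vector $\delta=\mathbf 1_y$ is constant on every $(j+1)$-cell that does not contain $y$, so the inner sum is at most $3h_{j+1}(y)$. For $\delta=\mathbf 1_E$, the inner sum is at most $2q'(E)\le6q(E)$. This proves both bounds.

For (d), let $I_i$ be the $i$-cell containing $g$. The cell $I_{j+1}$ also contains $g'$. The value of a cell is at least the value of each of its subcells, so
$$\ln q(g)\le\sum_{i=0}^j\frac{\Phi_{I_i}-\Phi_{I_{i+1}}}{\tau_i}\le\frac{u(g)-\Phi_{I_{j+1}}}{\tau_j}\le\frac{u(g)-u(g')}{\tau_j}.$$

For (e), note that raising $x$ changes no score. If a gap is split, both parts inherit its score. At each level $i\le j$, at most one cell is split. By induction on $i$, each part has value at most that of the old cell: its children are some of the old children, with at most one replaced by a part of no greater value.

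In the $(j+1)$-cell containing $x$, one child is replaced by two of no greater value. The sum defining the value of this cell at most doubles, so the value rises by at most $\tau_j\ln2$. No higher cell rises by more. ∎

### A.2 Proof of Lemma 1

**Restocking.** Consider a template. Its slots in class $(w/2,w]$ subtract the vector $d=\sum_y w\mathbf 1_y$ from the scores, where the sum runs over those slots. Each has size greater than $w/2$, so $0\le d\le2$.

Fix one such slot $y$ and $\lambda\in[0,1]$. The vector $u-\lambda d$ is at least $u-2\cdot\mathbf 1_y$ below $y$, and at most $u-2\cdot\mathbf 1_y$ above $y$. By Lemma 3(b),
$$Q_y(u-\lambda d)\ge Q_y(u-2\cdot\mathbf 1_y).$$
Integrating over $\lambda$ and summing over slots and classes shows that $2\sum\Phi$ falls by at least the total bid. A purchase therefore lowers $2\sum\Phi$ by more than 1. So $\mathcal L$ does not increase, and the loop terminates because $\Phi\ge0$.

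Next, subtracting $w\mathbf 1_y$ from any score vector cannot increase $Q_{y'}$, for any cut $y'$. If $y\le y'$, this is Lemma 3(b). If $y>y'$, Lemma 3(a) lets us instead raise the gaps above $y$, and Lemma 3(b) applies again. Thus purchases increase no bid.

Suppose $n(w)=0$. At the scores $u-2\cdot\mathbf 1_w$, Lemma 3(d) bounds the weight of the top gap by $e^{2/\tau_J-\Lambda}<1/4$. The template with $1/w$ slots of size $w$ then has bid greater than $3/2$, so the loop cannot have stopped. Thus Step 3 always finds a slot.

Finally, take any sizes that fit in one bin. Replace each $x$ by $x^-$, and drop those for which $x^-$ is undefined. The result is a template, whose bid is at most 1 when the loop stops. So $\pi_t$ is feasible.

**Placement.** A tiny item changes neither $\mathcal L$ nor the bids, so let $x=Y_t$ lie in class $(w/2,w]$. Let $x^+$ be the smallest cut that is at least $x$, and let $y\ge x^+$ be the slot size used. The scores change from $u$ to $u+w\mathbf 1_y$. Write $\mathbf 1_y=\mathbf 1_{x^+}+\mathbf 1_E$, where $E$ is the set of gaps between $x^+$ and $y$.

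Each gap in $E$ lies just above a cut with no free slot. If that cut has level $j$, its surplus is $-\Lambda\tau_j$. Lemma 3(d) then bounds the weight of the gap by $e^{-\Lambda}\le H^{-3}$. There are at most $H$ such gaps, so $q(E)\le H^{-2}$.

Any cell that contains $x^+$ or $x^-$ also contains $x$. Hence $\kappa(x^\pm)\le\kappa(x)$, and we write $\kappa=\kappa(x)$. By Lemma 3(c), at every $u'$ allowed there and for every $A$,
$$|\partial_{\mathbf 1_y}q(A)|\le3\kappa+2H^{-2}.\tag{4}$$
Since $w\le1$, the increase of $\Phi$ is
$$\int_0^wQ_y(u+\lambda\mathbf 1_y)\,d\lambda\le w\big(Q_y(u)+3\kappa+2H^{-2}\big).$$
Moreover,
$$Q_y(u)\le Q_{x^-}(u)+h_0(x)+H^{-2},\qquad Q_{x^-}(u)\le Q_{x^-}(u-2\cdot\mathbf 1_{x^-})+6\kappa .$$
The second inequality uses Lemma 3(c), and we read $Q_{x^-}$ as zero if $x^-$ is undefined. Therefore Step 3 increases $\mathcal L$ by at most
$$\pi_t(x)+2w\big(h_0(x)+9\kappa+3H^{-2}\big).$$
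The definitions give
$$w\,h_0(x)\le8Kr_t,\qquad w\kappa\le2r_t+1/\tau_J,\qquad H^{-2}\le1/(2\tau_J).\tag{5}$$
So the increase is at most $\pi_t(x)+52Kr_t+21/\tau_J$.

**Refinement.** Raising $x$ to level $j$ opens at most $\Lambda\tau_j$ bins. By Lemma 3(e), it increases $\mathcal L$ by at most $2\Lambda\tau_j$ in total. The expected increase in Step 4 is thus at most
$$\sum_j2\Lambda\tau_jc_jh_j(x)=2Kr_t.$$
This proves (a).

**Price movement.** For any cut $y'$ of the class, apply (4) along the segment from $u-2\cdot\mathbf 1_{y'}$ to $u-2\cdot\mathbf 1_{y'}+w\mathbf 1_y$. It shows that Step 3 raises $\beta(y')$ by at most $2w^2(3\kappa+2H^{-2})$. The next restocking raises no bid, and every size in the class exceeds $w/2$. If no size is raised in Step 4, it follows from (5) that
$$m_t\le4w(3\kappa+2H^{-2})\le24r_t+16/\tau_J.$$
A size is raised with probability at most $\sum_jc_jh_j(x)\le r_t/8$, and always $m_t\le4$. This proves (b). ∎

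### A.3 Proof of Lemma 2

Fix a class $(w/2,w]$ and a level $j\le J$. Let $\mathcal P_t$ be the set of $j$-cells inside $(w/2,w)$ when item $t$ arrives, and let $q_t$ be the weights at that moment. Both are $\mathcal F_{t-1}$-measurable. Define
$$\Psi_t=\sum_{I\in\mathcal P_t}\psi(\mu(I)),\qquad\psi(a)=a\big(1+\log_2^+(aH)\big).$$
Then $0\le\Psi_t\le1+\log_2H$.

Suppose a cell $I$ is split at $x$ into two open intervals, of $\mu$-masses $a\le a'$. The ratio $\psi(z)/z$ is nondecreasing and at least 1. If $a\ge1/H$, its value at $\mu(I)\ge2a$ exceeds its value at $a$ by at least 1. So the split does not increase $\Psi$, and it lowers $\Psi$ by at least $D_I(x)-1/H$, where
$$D_I(x)=\mu(\{x\})+a=\min\{\mu(I\cap(0,x]),\ \mu(I\cap[x,1])\}.$$

For any $z\ge0$, the set $\{x\in I:D_I(x)\le z\}$ has $\mu$-mass at most $2z$. Take $z=F_t(I)/(4\sigma)$. By smoothness, this set has $F_t$-mass at most $F_t(I)/2$. Hence
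$$\int_ID_I\,dF_t\ge\frac{F_t(I)^2}{8\sigma}.$$

If $Y_t\in I$, then coin $j$ shows heads with probability $c_jq_t(I)$, and in that case $I$ is split at $Y_t$. Splits caused by other coins cannot increase $\Psi$. Therefore
$$\mathbf E[\Psi_t-\Psi_{t+1}\mid\mathcal F_{t-1}]\ge c_j\Big(\sum_{I\in\mathcal P_t}\frac{q_t(I)F_t(I)^2}{8\sigma}-\frac1H\Big).$$
Summing over the epoch and using $c_j\le1$ gives
$$\mathbf E\sum_t\sum_{I\in\mathcal P_t}q_t(I)F_t(I)^2\le8\sigma\Big(\frac{1+\log_2H}{c_j}+1\Big)\le\frac{8\sigma\Lambda}{c_j}.$$
Since $\sum_t\sum_Iq_t(I)\le H$, the Cauchy–Schwarz inequality yields
$$\mathbf E\sum_t\sum_{I\in\mathcal P_t}q_t(I)F_t(I)\le\sqrt{\frac{8\sigma\Lambda H}{c_j}}=\tau_j\Lambda\sqrt{\frac{8\sigma H}{Kw}}.$$
The left side is the expected sum of $h_j(Y_t)$ over the items of this class. Multiply by $w/\tau_j$, and sum over the $J+1\le\Lambda$ levels and over the classes. Since $\sum_w\sqrt{8w}<10$, the lemma follows. ∎

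### A.4 Proofs of Theorems 2 and 5

Both constructions have $M$ rounds. Each round independently has type A or type B, with equal probability.

Start with the interval $(1/3,1/2)$. In round $i$, let $x_i$ be the midpoint of the current interval. After a round of type A keep the lower half, and after a round of type B keep the upper half. Note that $x_i$ does not depend on the type of round $i$.

Round $i$ contains *small* items of size $x_i$ and *fillers* of size 1. If it has type B, it may also contain *large* items of size $1-x_i$. A filler uses a bin alone, and any bin holds at most two items. A large item of round $i$ fits with a small item of round $i'$ exactly when $i'\le i$ and round $i'$ has type B.

**Lemma 4.** *Suppose some small and large items are marked on arrival, with expected numbers $n_S$ and $n_L$. Assume that:*

*(i) a marked small item that fits with a marked large item arrives before it;*

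*(ii) when a marked small item is placed, its round has type B with probability $\varphi$, given all that the algorithm has seen.*

*Then the expected number of bins containing marked items is at least $n_L+\frac{1-\varphi}{2-\varphi}\,n_S$.*

*Proof.* Call a marked small item a *starter* if it is the first marked item in its bin. Let $z$ be the expected number of starters. By (i), a marked small item that shares a bin with a marked large item is a starter from a round of type B. By (ii), the expected number of such pairs is at most $\varphi z$.

Counting starters and unpaired large items gives at least $n_L+(1-\varphi)z$ bins. Counting large items and the small items not paired with them gives at least $n_L+(n_S-\varphi z)/2$ bins. Average these two bounds with weights proportional to $\varphi/2$ and $1-\varphi$. The terms in $z$ cancel, leaving the stated bound. ∎

**Proof of Theorem 2.** Put
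$$\ell=\lceil\sqrt{T/\sigma}\,\rceil,\qquad M=\lfloor T/\ell\rfloor\ge\sqrt{\sigma T}/4,\qquad\alpha=\frac1{10\ell}.$$
Each round lasts $\ell$ steps, and any remaining steps contain fillers. Within a round, each item is independently *active* with probability $\alpha$ and is a filler otherwise. An active item is small in a round of type A. In a round of type B it is small or large with equal probability.

Given the types, the items are independent. Their laws are dominated by a measure of mass $1+\alpha M\le1+\sigma/10\le\sigma$, and the total variation is at most $\alpha M\le\sigma/10$. Active items can be paired, apart from a vanishing fraction of a long *i.i.d.* sample. So $b(F_t)\le1-\alpha/2$ within the rounds, and $\sum_tb(F_t)$ is at most the expected number of fillers plus $0.05M$.

Mark the first active item of each round. The expected number $n$ of marked items satisfies
$$n=M\big(1-(1-\alpha)^\ell\big)\ge0.095M.$$
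Lemma 4 applies with $n_L=n/4$, $n_S=3n/4$ and $\varphi=1/3$. It gives at least $0.55n\ge0.05225M$ bins besides the fillers. The regret, averaged over the types, is therefore at least $0.00225M\ge\sqrt{\sigma T}/2000$. Some fixed sequence of types attains this bound. ∎

**Proof of Theorem 5.** We may assume that $k$ is even, since otherwise we can use $k-1$. Put
$$M=\big\lfloor\sqrt{\sigma T/(400k)}\big\rfloor\ge1,\qquad\alpha=100kM/T\le1/4.$$
In each round, every item is small with probability $\alpha$ and is otherwise a filler, until $k$ small items have arrived. A round of type A then ends. In a round of type B, every further item is large with probability $\alpha$ and is otherwise a filler, until $k$ large items have arrived. Only fillers follow round $M$. Given the types, the conditional laws are dominated by a measure of mass $1+2M\alpha\le1+\sigma/2\le\sigma$.

First let all rounds finish, continuing the algorithm arbitrarily beyond time $T$ if necessary. Mark every small and large item. Lemma 4 applies with $n_S=kM$, $n_L=kM/2$ and $\varphi=1/2$. So the algorithm uses at least $5kM/6$ bins for these items in expectation.

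An offline packing can pair the items within each round. It has at most $k$ bins straddling any time, and it uses $3kM/4$ bins for these items in expectation.

The expected duration of all rounds is at most $2kM/\alpha=T/50$. They are therefore unfinished at time $T$ with probability at most $1/50$. On that event, stopping at time $T$ saves the algorithm at most $2kM$ bins on marked items, and it cannot increase the offline cost. Fillers cost the same in both packings. Hence
$$\mathbf E[N_T]-\mathbf E[\mathsf{OPT}^{(k)}]\ge\frac{kM}{12}-\frac{2kM}{50}\ge\frac{kM}{25}=\Omega(\sqrt{k\sigma T}).$$
Some fixed sequence of types attains this bound. ∎
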